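\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{nota}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\oC}{\overline{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title[Radial Dunkl processes with negative multiplicities]{Radial Dunkl Processes with Negative Multiplicities: Existence and Uniqueness, Hitting Times and Beta Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
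We study the SDE of the radial Dunkl process for an arbitrary reduced root system and a multiplicity function $k$ of arbitrary sign. We first give a necessary and sufficient condition for the existence of a solution, and prove uniqueness in law from every starting point. For an irreducible system with Coxeter number $h$ and constant $k$, the condition is $k>-1/h$. Then we determine which faces of the Weyl chamber are hit. Next, we extend strong existence and pathwise uniqueness from $k>0$ to an explicit range of negative multiplicities, in which the process visits corners of the chamber. This range contains $k\geq -1/h+20/h^2$. The last part is devoted to $\beta$-processes. The $\beta$-Dyson process with $m$ particles exists exactly when $\beta>-2/m$, as predicted by Lupu. For $m\geq 9$ and distinct initial positions, it is a strong solution as soon as $\beta\geq -2(m-3)/(m(m-1))$.
\end{abstract}
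\maketitle

\section{Preliminaries}
The facts on root systems used below can be found in \cite{Hum}. Let $V$ be a Euclidean space of dimension $m$ and $R\subset V$ a reduced root system, made of unit vectors. It need not be crystallographic or span $V$. We write $W$ for its reflection group, $\Pi$ for a simple system, $R_+$ for the positive roots and $C$ for the open Weyl chamber. The closure $\oC$ is a fundamental domain for $W$, and is the disjoint union of the \emph{faces}
\[
F_I=\{x:\ \ps{\alpha}{x}=0 \text{ for }\alpha\in I,\ \ps{\alpha}{x}>0\text{ for }\alpha\in\Pi\setminus I\},\qquad I\subset\Pi .
\]
Let $V_I$ be the span of $I$, $\pi_I$ the orthogonal projection on $V_I$, $R_I=R\cap V_I$, and $W_I$ the reflection group of $R_I$. The stabilizer of a point of $F_I$ is $W_I$, and the roots orthogonal to that point are those of $R_I$. A nonempty $I$ is \emph{connected} if $R_I$ is irreducible. Every $I$ splits into mutually orthogonal connected \emph{components}.

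A \emph{multiplicity function} is here any $W$-invariant map $k:R\to\re$. Our results are expressed through the numbers
\[
d_I=|I|+2\sum_{\alpha\in R_I\cap R_+}k(\alpha),
\]
which are additive over components. The radial Dunkl process is the $\overline{C}$-valued process with equation and generator
\begin{equation}\label{DE}
dX_t=dB_t+\sum_{\alpha\in R_+}\frac{k(\alpha)\,\alpha}{\ps{\alpha}{X_t}}\,dt,\qquad
\LL f=\frac12\Delta f+\sum_{\alpha\in R_+}k(\alpha)\frac{\partial_\alpha f}{\ps{\alpha}{x}} .
\end{equation}

The rank one case shows how to read (\ref{DE}) when $k$ is not positive. There $X$ is a Bessel process of dimension $1+2k$. For $-1/2<k<0$ its drift exists only as a principal value, but $X^2$ still solves an ordinary SDE (\cite{RY}, Ch.~XI). In general, if $f\in C^2(V)$ is $W$-invariant, then $\partial_\alpha f$ vanishes on $\alpha^\perp$. Hence $\LL f$ is continuous on $V$, and on a ball centred at $0$ it is bounded by a constant times $\sup|D^2f|$. We call \emph{solution} of (\ref{DE}) a Brownian motion $B$ in $V$ together with a continuous adapted $\oC$-valued process $(X_t)_{t\geq0}$, which spends zero Lebesgue time on $\partial C$ and satisfies
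\begin{equation}\label{Ito}
df(X_t)=\ps{\nabla f(X_t)}{dB_t}+\LL f(X_t)\,dt\quad\text{for every $W$-invariant } f\in C^2(V).
\end{equation}
Filtrations satisfy the usual conditions. While a solution is in $C$, it obeys (\ref{DE}) in the ordinary sense. Globally, it obeys (\ref{DE}) with a principal value. Indeed, let $\varpi_\ep$ be a radial mollification at scale $\ep$ of the $1$-Lipschitz map which sends a point to its conjugate in $\oC$. Then $\LL\varpi_\ep$ equals the drift of (\ref{DE}) at distance more than $\ep$ from $\partial C$, and (\ref{Ito}) gives
\[
X_t=X_0+B_t+\lim_{\ep\to0}\int_0^t\LL\varpi_\ep(X_s)\,ds\quad\text{in } L^2 .
\]
A classical solution, with integrable drift, is a solution by It\^o's formula. As the law of $(X,B)$ will be shown to be unique, the two notions agree for $k>0$.

The second basic example is $R=A_{m-1}$ with $k=\beta/2$, the $\beta$-Dyson process:
\begin{equation}\label{Dys}
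dX^i_t=dB^i_t+\frac\beta2\sum_{j\neq i}\frac{dt}{X^i_t-X^j_t},\qquad X_t^1\geq\dots\geq X_t^m .
\end{equation}
C\'epa and L\'epingle \cite{CL} proved that it has a unique strong solution when $\beta>0$. Demni (\cite{Dem}, Theorem 1) obtained this for every reduced root system, every $k>0$ and $X_0\in C$; see also Chybiryakov \cite{Chy} and Schapira \cite{Sch}. Ma{\l}ecki \cite{Mal} treats variable nonnegative coefficients for the classical systems. In higher rank, strong solutions with an attracting wall are known to us only in type $B_m$, with multiplicity $k_0>-1/2$ on the walls $x_i=0$ and $k_1>0$ on the others. Squaring the coordinates then gives a repulsive system. It was solved by Graczyk and Ma{\l}ecki \cite{GM} for $k_1\geq1/2$, by Jourdain and Kahn \cite{JK} for $k_0+k_1\geq0$, and in general in \cite{Mal,LMS}. For (\ref{Dys}), Lupu \cite{Lup} observed that $\beta<0$ had not been considered, and predicted that the process can be defined for all $\beta>-2/m$. For the related planar Keller--Segel system, Tardy \cite{Tar} recently proved uniqueness in law by an excursion method, and suggests that it may apply to Dyson-type models.

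We first show that (\ref{DE}) has a solution if and only if $d_I>0$ for every connected $I$, and that it is unique in law (Theorem \ref{weak}). A face $F_I$ of $\partial C$ is hit if and only if $d_I<2$ (Proposition \ref{hit}). These proofs combine known tools. Invariant coordinates are used in \cite{GM,Mal}. The positive maximum principle and the moment method are standard for polynomial diffusions \cite{FL,CLS}. Clusters of particles are compared with Bessel processes in \cite{CL2,JK,FT}.

The main result is Theorem \ref{strong}, which extends Theorem 1 of \cite{Dem} to negative multiplicities for every root system. For $k>0$, pathwise uniqueness comes from the convexity of the potential. For $k<0$ the potential is concave, so the drift separates nearby solutions at a singular rate, and the corners of the chamber are visited. We construct a homogeneous change of variables in a dihedral corner for which the expected distance between two solutions does not increase. This is in the spirit of Zvonkin \cite{Zvo} and of Yamada and Watanabe \cite{YW}. For constant $k$, the ratio of our threshold to the optimal one $-1/h$ tends to $1$ as the Coxeter number $h$ grows. We do not settle pathwise uniqueness between the two thresholds, and Theorem \ref{strong} does not contain the whole type $B_m$ result of \cite{Mal,LMS}.

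Throughout, $c$ and $K$ are positive constants which may change from line to line.

\section{Existence and uniqueness in law}
\begin{teo}\label{weak}
Let $R$ be a reduced root system, $k$ a real multiplicity function and $x\in\oC$. Equation (\ref{DE}) has a solution starting from $x$ if and only if
\begin{equation}\label{cond}
d_I>0\quad\text{for every connected } I\subset\Pi .
\end{equation}
In that case the law of $(X,B)$ is unique, $X$ is a Markov process, and the law of $X_t$ is weakly continuous in $x$.
\end{teo}

The proof uses two lemmas.

\begin{lem}\label{loc}
Let $z\in F_I$ and let $O$ be the open ball with centre $z$ and small radius $\rho$. Every $W_I$-invariant $f\in C^2(V)$ agrees near $\overline O$ with a $W$-invariant $C^2$ function. On $O$,
\[
\LL=\frac12\Delta_{V_I^\perp}+\sum_J\LL_J+\ps{\nabla U}{\nabla},\qquad U(x)=\sum_{\alpha\in R_+\setminus R_I}k(\alpha)\ln\ps{\alpha}{x},
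\]
where $J$ runs over the components of $I$, $\LL_J$ is the generator attached to $R_J$ on $V_J$, and $U$ is smooth and $W_I$-invariant. The function $u=|\pi_Ix|^2$ satisfies on $O$
\begin{equation}\label{Lu}
|\nabla u|^2=4u,\qquad |\LL u-d_I|\leq Ku .
\end{equation}
\end{lem}
{\it Proof}: The conjugates of $z$ other than $z$ lie outside $\oC$. For the first claim, multiply $f$ by a cutoff which is radial about $z$ and sum over $W/W_I$. The function $U$ is invariant because $W_I$ permutes $R_+\setminus R_I$. Consequently $\pi_I\nabla U$ vanishes on $V_I^\perp$, and (\ref{Lu}) follows from $\LL u=d_I+2\ps{\pi_I\nabla U}{\pi_Ix}$. \fin

Thus (\ref{Ito}) applies to $W_I$-invariant functions while $X$ is in $\overline O$. Note that $F_I\cap O=\{u=0\}\cap O$.

\begin{lem}\label{reach}
Let $I\neq\emptyset$, $d_I<2$, and let $z$, $O$ be as above. There is $\ep\in(0,\rho)$ such that every solution enters $\{|x-z|<\ep\}$ with positive probability and, conditionally on this event, hits $F_I\cap O$ with probability at least $1/2$.
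\end{lem}
{\it Proof}: For almost every $t$ we have $X_t\in C$ a.s. In the connected open set $C$, the process is a Brownian motion with a smooth drift. So the first claim holds for every $\ep$ by Girsanov's theorem.

Choose $\nu\in(0,1)$ with $d_I+2\nu<2$. By (\ref{Lu}), for small $\rho$,
\[
\LL u^\nu=\nu u^{\nu-1}(\LL u+2\nu-2)\leq-c\quad\text{on } O\cap\{u>0\}.
\]
Let $\sigma$ be the entrance time in the small ball, and $\tau$ the first time from $\sigma$ on at which $X\in F_I\cup\partial O$. Condition on $\sigma<\infty$. The inequality above gives $c\,\E(\tau-\sigma)\leq\ep^{2\nu}$. Applying (\ref{Ito}) to $|x-z|^2$, we get $\rho^2\,\p(X_\tau\in\partial O)\leq\ep^2+K\ep^{2\nu}$. This is at most $\rho^2/2$ for small $\ep$. \fin

{\it Proof of Theorem \ref{weak}}: \emph{Necessity.} Suppose that $d_I\leq0$ for some $I\neq\emptyset$ and that $X$ is a solution. By Lemma \ref{reach}, it hits $F_I\cap O$ with positive probability. Since $u\geq0$ and $\LL u\leq Ku$, Gronwall's lemma shows that $u(X)$ then stays at $0$ until $X$ leaves $O$. So $X$ spends positive time on $\partial C$, a contradiction.

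\emph{Existence.} Assume (\ref{cond}). Let $\mathscr D$ be the algebra of smooth compactly supported $W$-invariant functions. It is dense in $C_0(\oC)$. Suppose that $f\in\mathscr D$ attains its maximum over $\oC$ at $z\in F_I$. By invariance this is a maximum over $V$, so $\nabla f(z)=0$ and the Hessian $D^2f(z)$ is nonpositive. The Hessian is also $W_I$-invariant. By irreducibility, its restriction to each $V_J$ is $-c_J$ times the scalar product, with $c_J\geq0$. For $\alpha\in R_J$, the value of $\partial_\alpha f/\ps{\alpha}{x}$ at $z$ is $\partial_\alpha^2f(z)=-c_J$. Hence
\[
2\LL f(z)=\Delta_{V_I^\perp}f(z)-\sum_Jc_Jd_J\leq0 .
\]
This is the positive maximum principle. For a densely defined operator on $C_0(\oC)$ which satisfies it, the martingale problem has a c\`adl\`ag solution $X$ in the one-point compactification of $\oC$, from any starting point (\cite{EK}, Ch.~4, Theorem 5.4).

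For $f\in\mathscr D$ and a constant $b$ with $|b|\leq\sup|f|$, we have $|\LL(f-b)^2|\leq K$ and $|\LL(f-b)^4|\leq K(f-b)^2$. Therefore $\E(f(X_t)-f(X_s))^4\leq K(t-s)^2$, and $X$ is continuous by Kolmogorov's criterion. By localization and approximation, $M^f=f(X)-\int\LL f(X)dt$ is a local martingale up to explosion for every invariant $f\in C^2(V)$. The function $f_0=\exp\sqrt{1+|x|^2}$ satisfies $\LL f_0\leq Kf_0$. So there is no explosion, and
\begin{equation}\label{expo}
\E f_0(X_t)\leq e^{Kt}f_0(x).
\end{equation}

Next let $z\in F_I$ with $I\neq\emptyset$. Let $\chi\geq0$ be smooth, radial about $z$, supported in $O$ and positive at $z$. The functions $f_\ep=\ep\chi\,(1-e^{-u/\ep})$ tend to $0$ uniformly. By (\ref{Lu}), $\LL f_\ep\to d_I\chi{\bf 1}_{F_I}$ boundedly. Hence $d_I\,\E\int_0^t(\chi{\bf 1}_{F_I})(X_s)ds=0$. Since $d_I>0$, the process spends zero time on $\partial C$.

Finally, $d\ps{M^f}{M^g}_t=\ps{\nabla f}{\nabla g}(X_t)dt$. Let $P=(P_1,\dots,P_m)$ be basic invariant polynomials. The Jacobian matrix $DP$ is invertible on $C$ (\cite{Hum}, 3.13). By L\'evy's theorem,
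\begin{equation}\label{BM}
B_t=\int_0^t{\bf 1}_C(X_s)\,DP(X_s)^{-1}dM^P_s
\end{equation}
is a Brownian motion. The bracket of $M^f-\int\ps{\nabla f(X)}{dB}$ vanishes, which proves (\ref{Ito}).

\emph{Uniqueness.} Every solution satisfies (\ref{expo}) and (\ref{BM}). The operator $\LL$ preserves invariant polynomials and lowers their degree. For such a polynomial $f$ we thus have
\[
\E[f(X_{t+s})\mid\mathscr F_t]=(e^{s\LL}f)(X_t),
\]
where the exponential is a finite sum. A law on $\oC$ with an exponential moment is determined by the integrals of invariant polynomials, because these give all the moments of its $W$-symmetrization. So $X$ is Markov, with a transition kernel which does not depend on the solution. The kernel is weakly continuous by the method of moments, and (\ref{BM}) determines the joint law. \fin

\section{Finiteness of the first hitting time of a face}
For $k>0$, the hitting of walls is treated in \cite{Chy,Dem}, and the absence of multiple collisions in \cite{CL2,Lep}. The following statement covers all faces and all signs.

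\begin{pro}\label{hit}
Assume (\ref{cond}). Let $I\neq\emptyset$ and $T_I=\inf\{t>0:X_t\in F_I\}$. For every starting point, $T_I<\infty$ a.s. if $d_I<2$, and $T_I=\infty$ a.s. if $d_I\geq2$.
\end{pro}
{\it Proof}: Let $d_I\geq2$. Cover $F_I$ by countably many balls $O$ as in Lemma \ref{loc}, and choose a countable dense set of times $t_0$ at which $X_{t_0}\in C$ a.s. On $O\cap\{u>0\}$ we have $\LL\ln u=(\LL u-2)/u\geq-K$. So, from time $t_0$ and while $X$ is in this set, $\ln u(X_t)+Kt$ is a local submartingale, bounded above on bounded time intervals. It cannot tend to $-\infty$ in finite time. Hence $T_I=\infty$.

Let $d_I<2$, and let $\varphi(x)$ be the probability that the solution starting from $x$ meets $F_I$. By Lemma \ref{reach},
\[
\varphi(x)\geq\tfrac12\sup_t\p_x(|X_t-z|<\ep)>0 .
\]
The middle term is lower semicontinuous in $x$, so $\varphi\geq c$ on $\oC\cap\{|x|\leq1\}$. By uniqueness in law and Brownian scaling, $\varphi$ is invariant under dilations. Thus $\varphi\geq c$ on $\oC$. The Markov property gives $\p(T_I<\infty\mid\mathscr F_j)\geq c$ for all $j\geq1$, and L\'evy's zero-one law ends the proof. \fin

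\section{Existence and uniqueness of a strong solution}
If $I$ is connected and $|I|=2$, then $R_I$ is dihedral, with $n_I\geq3$ positive roots. Set
\[
\kappa_3=\frac1{12},\qquad \kappa_n=\max\Big(\frac1{16n},\ \frac1n-\frac{20}{n^2}\Big)\quad(n\geq4).
\]

\begin{teo}\label{strong}
Let $R$ be a reduced root system and $k>-1/2$. Assume that every connected $I\subset\Pi$ with $|I|\geq2$ satisfies one of the conditions
\begin{itemize}
\item[(i)] $d_I\geq2$;
\item[(ii)] $|I|=2$ and $k\geq-\kappa_{n_I}$ on $R_I$.
\end{itemize}
Then, for every $X_0=x\in C$, equation (\ref{DE}) has a pathwise unique strong solution for all $t\geq0$.
\end{teo}

Condition (i) always holds when $k\geq0$. The assumptions imply (\ref{cond}), since in case (ii) $d_I\geq2-2n_I\kappa_{n_I}>0$. So weak solutions exist. It is enough to require (\ref{Ito}) for countably many $f$, and the Yamada--Watanabe theorem \cite{YW,Kur} applies: weak existence and pathwise uniqueness imply that the solution is strong. It remains to prove pathwise uniqueness, for which we need three lemmas.

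\subsection{A change of variables in a corner}
Consider a dihedral system with $n\geq3$ positive roots and chamber $C=\{re^{i\phi}:r>0,\ 0<\phi<\pi/n\}$. Let $k_0$ and $k_1$ be the multiplicities of the walls $\phi=0$ and $\phi=\pi/n$. They are equal if $n$ is odd. Put
\[
d=2+n(k_0+k_1),\qquad S=\sin n\phi,\qquad \mu=\frac n2\Big(k_0\cot\frac{n\phi}2-k_1\tan\frac{n\phi}2\Big).
\]
Then
\begin{equation}\label{polar}
2\LL\big(r^\theta G(\phi)\big)=r^{\theta-2}\big[\theta(\theta+d-2)G+G''+2\mu G'\big].
\end{equation}
We write $C^*$ for $C$ without the bisector $\phi=\pi/2n$, and $\|\cdot\|$ for the Hilbert--Schmidt norm.

\begin{lem}\label{chart}
Assume $d<2$ and $k_0,k_1\geq-\kappa_n$. There are $\theta\in(1,2)$ and $a\in(0,1)$, with $\theta+d>2$ and $a+2\min(k_0,k_1)>0$, and a homeomorphism $\Psi=r^\theta\gamma(\phi)$ of $\oC$ onto a closed convex cone of $\re^2$ of angle at most $\pi/2$, with the following properties.
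\begin{itemize}
\item[(a)] $\gamma$ is $C^1$ on $[0,\pi/n]$, smooth on $(0,\pi/2n]$ and on $[\pi/2n,\pi/n)$, and
\[
|\gamma'|\leq KS^a,\qquad|\gamma''|\leq KS^{a-1},\qquad\det(\gamma,\gamma')\geq cS^a .
\]
\item[(b)] At $\pi/2n$ we have $\gamma\perp\gamma'$, and the jump of $\gamma''$ is a nonpositive multiple of $\gamma'$.
\item[(c)] There is a continuous vector field $\ell$ on $C^*$, with $|\ell|\leq K/r$, such that on $C^*$
\[
\Gamma(v):=2\ps{\partial_v\Psi}{\partial_v\LL\Psi}+\|\partial_vD\Psi-\partial_v\Psi\otimes\ell\|^2\leq0\qquad\text{for all } v\in\re^2 .
\]
\end{itemize}
\end{lem}
The maps $\Psi$ are explicit, and we give them in Subsection \ref{constr}. Set $\omega=r^{\theta-2}S^{a-1}$. By (a) and (\ref{polar}), $|\LL\Psi|\leq K\omega$. Set also $N_\ep(\delta)=(|\delta|^2+\ep^2)^{1/2}$.

\begin{lem}\label{two}
For $x,y\in C^*$, let $\delta=\Psi(y)-\Psi(x)$, $b=\LL\Psi(y)-\LL\Psi(x)$ and $\Sigma=D\Psi(y)-D\Psi(x)$. Then
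\begin{equation}\label{YWin}
\ps{\nabla N_\ep(\delta)}{b}+\frac12\operatorname{tr}\big(\Sigma^TD^2N_\ep(\delta)\Sigma\big)\leq\frac{K\ep^2}{N_\ep(\delta)^2}\,{\bf 1}_{\{\delta\neq0\}}\big(\omega(x)+\omega(y)\big).
\end{equation}
\end{lem}
{\it Proof}: We may assume $\delta\neq0$. For $0\leq t\leq1$, let $x_t=\Psi^{-1}(\Psi(x)+t\delta)$ and $v_t=\dot x_t$, so that $\partial_{v_t}\Psi(x_t)=\delta$. This path stays in $C$ and crosses the bisector at most once. Since $D\Psi$ is continuous,
\[
\Sigma=\delta\otimes\bar\ell+\Xi,\qquad\bar\ell=\int_0^1\ell(x_t)\,dt,\qquad\Xi=\int_0^1(\partial_{v_t}D\Psi-\delta\otimes\ell)(x_t)\,dt .
\]
At a crossing, $\ps{\delta}{\gamma'}$ has the sign of $\dot\phi$. So by (b) and (\ref{polar}), the jump of $t\mapsto\ps{\delta}{\LL\Psi(x_t)}$ is nonpositive. Together with (c) and Jensen's inequality, this gives
\begin{equation}\label{mono}
2\ps{\delta}{b}+\|\Xi\|^2\leq0 .
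\end{equation}
We have $\nabla N_\ep=\delta/N_\ep$. The matrix $D^2N_\ep$ acts as $1/N_\ep$ on $\delta^\perp$ and as $\ep^2/N_\ep^3$ on $\re\delta$. Moreover $\Sigma$ and $\Xi$ have the same projection on $\delta^\perp$. By (\ref{mono}), the left side of (\ref{YWin}) is therefore at most $\ep^2\|\Sigma\|^2/2N_\ep^3$.

Let $r_*=\max(|x|,|y|)$. The cone has angle at most $\pi/2$, so $|\Psi(x_t)|$ is at least $(1-t)|\Psi(x)|$ and at least $t|\Psi(y)|$. As $|\ell|\leq K|\Psi|^{-1/\theta}$ and $\theta>1$, we get $|\bar\ell|\leq K/r_*$. Also $|\delta|\leq Kr_*^\theta$. Using (\ref{mono}) again,
\[
\|\Sigma\|^2\leq2|\delta|^2|\bar\ell|^2+4|\delta||b|\leq K|\delta|\big(\omega(x)+\omega(y)\big),
\]
and (\ref{YWin}) follows. \fin

We return to a general root system. The map $\Psi$ is not $C^2$, so we have to show that It\^o's formula for it has no boundary term.

\begin{lem}\label{itoPsi}
Let $z\in F_I$ and $O$ be as in Lemma \ref{loc}. Let $J$ be a component of $I$ of rank two to which Lemma \ref{chart} applies. Let $X$ be a solution, and let $\sigma\leq\tau$ be bounded stopping times with $X\in O$ on $[\sigma,\tau)$. Then $\E\int_\sigma^\tau\omega(\pi_JX_t)dt<\infty$, and (\ref{Ito}) holds on $[\sigma,\tau]$ for $f=\Psi\circ\pi_J$.
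\end{lem}
{\it Proof}: For a smooth $W_J$-invariant $f$ on $V_J$, Lemma \ref{loc} and (\ref{Ito}) give
\begin{equation}\label{apriori}
\E\int_\sigma^\tau\LL_Jf(\pi_JX_t)\,dt\leq K\sup_{r\leq\rho}\,(|f|+|\nabla f|).
\end{equation}
Take first $f=(r^2+\ep)^{\theta/2}$, for which
\[
2\LL_Jf=\theta(r^2+\ep)^{\theta/2-2}\big[(\theta+d-2)r^2+d\ep\big]\geq0 .
\]
Fatou's lemma yields $\E\int_\sigma^\tau|\pi_JX_t|^{\theta-2}dt<\infty$.

Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $G$ be smooth on $[0,\pi/n]$ and constant near each endpoint. Then $\vartheta(r/\ep)r^\theta G$ extends to a smooth invariant function, whose image by $\LL_J$ is $O(r^{\theta-2})$ uniformly in $\ep$. By dominated convergence, (\ref{Ito}) and (\ref{apriori}) hold for $r^\theta G$.

Now choose $G(0)=0$ and $G'=\vartheta(S/\ep)S^a\cos n\phi$. The function $\mu S\cos n\phi$ tends to $nk_0$ and $nk_1$ at the two endpoints, and $a+2k_i>0$. Hence, uniformly in $\ep$,
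\[
G''+2\mu G'\geq c\,\vartheta(S/\ep)S^{a-1}-K .
\]
The integrability of $\omega$ follows from (\ref{polar}) and (\ref{apriori}).

Finally, replace $\gamma'$ by $\vartheta(S/\ep)\gamma'$ and mollify it near $\pi/2n$. This gives smooth maps $\gamma_\ep$, constant near the endpoints, which converge to $\gamma$ in $C^1$. They satisfy the two upper bounds of (a) uniformly, and $\gamma_\ep''\to\gamma''$ except at $0$, $\pi/2n$ and $\pi/n$. The process spends zero time on $\partial C$. By the occupation formula it also spends zero time on the intersection of $C$ with any hyperplane. So we can pass to the limit in (\ref{Ito}) for $r^\theta\gamma_\ep$, with $K\omega$ as dominating function. \fin

\subsection{End of the proof of Theorem \ref{strong}}
Fix $z\in F_I$ with $d_I<2$, the case $I=\emptyset$ included. Each component $J$ of $I$ has $0<d_J<2$. So either $J=\{\alpha\}$, and we put $\Psi_J(x)=\ps{\alpha}{x}^2$, or $J$ satisfies the assumptions of Lemma \ref{chart}, and we put $\Psi_J=\Psi\circ\pi_J$. We add an index $J=0$, with $\Psi_0$ the projection on $V_I^\perp$ and $\LL_0=\frac12\Delta_{V_I^\perp}$. The map $\widehat\Psi=(\Psi_J)_J$ is a homeomorphism of the closed chamber of $W_I$ onto a convex set. By Lemmas \ref{loc} and \ref{itoPsi}, while a solution $X$ is in $O$,
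\begin{equation}\label{Z}
d\Psi_J(X_t)=D\Psi_J(X_t)\,dB_t+\LL_J\Psi_J(X_t)\,dt+(D\Psi_J\nabla U)(X_t)\,dt .
\end{equation}

We claim that, for $O$ small enough, $D\Psi_J\nabla U$ is a Lipschitz function of $\widehat\Psi$ on $O\cap\oC$. Grouping the roots in $W_I$-orbits shows that $U$ is a linear combination of logarithms of $W_I$-invariant polynomials which are positive at $z$. So $U$ is a smooth function of the basic invariants $P$ of $W_I$. These are the coordinates on $V_I^\perp$, the function $\ps{\alpha}{x}^2$ for each component of rank one, and $r^2$ and $r^n\cos n\phi$ for each component of rank two. By the chain rule, it suffices that each $P$ and each $D\Psi_J\nabla P$ be locally Lipschitz in $\widehat\Psi$. This is clear except in rank two, where
\[
D\Psi\,\nabla r^2=2\theta\Psi,\qquad D\Psi\,\nabla(r^n\cos n\phi)=nr^{n+\theta-2}(\theta\gamma\cos n\phi-S\gamma').
\]
The four functions concerned have the form $r^\nu G(\phi)$, with $\nu\geq\theta$, $G$ continuous and piecewise $C^1$, and $|G'|\leq KS^a$. On the other hand (a) gives
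\[
|\partial_v\Psi|\geq c\,r^{\theta-1}(|v_r|+S^a|v_\phi|),
\]
where $v_r,v_\phi$ are the components of $v$ in the polar frame. Thus $|\partial_v(r^\nu G)|\leq K|\partial_v\Psi|$ on bounded sets. Integration along segments of the image cone proves the claim.

Inequality (\ref{YWin}) holds for every $\Psi_J$, with $\LL_J$ in place of $\LL$. In rank two this is Lemma \ref{two}. In rank one it holds with $\omega=1$, because $\delta$ is a scalar, $b=0$ and $\|\Sigma\|^2\leq4|\delta|$. For $J=0$, both $b$ and $\Sigma$ vanish.

Let $X$ and $Y$ be two solutions starting from $x$ and driven by the same Brownian motion. Let $T=\inf\{t:X_t\neq Y_t\}$. For an integer $j$, put
\[
\sigma=T\wedge j,\qquad\tau=\inf\{t\geq\sigma:X_t\notin O\text{ or }Y_t\notin O\}\wedge(\sigma+1),
\]
and $\delta^J=\Psi_J(Y)-\Psi_J(X)$. Apply It\^o's formula to $N_\ep(\delta^J)$ on $[\sigma,\tau]$, using (\ref{Z}). The stochastic integral has a bounded integrand. The last term of (\ref{Z}) contributes a drift of at most $K\sum_{J'}|\delta^{J'}|$, by the claim. The rest of the drift is bounded, for almost every time, by the right side of (\ref{YWin}). Its expected integral tends to $0$ with $\ep$, by Lemma \ref{itoPsi} and dominated convergence. Since $\delta^J_\sigma=0$, the bounded function
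\[
\varphi(t)=\sum_J\E\,|\delta^J_{(\sigma+t)\wedge\tau}|
\]
satisfies $\varphi(t)\leq K\int_0^t\varphi(s)ds$. So $\varphi=0$, and $X=Y$ on $[\sigma,\tau]$. On $\{T\leq j,\ X_T\in O\}$ we have $\tau>T$, so this event is negligible.

By Proposition \ref{hit}, and because $x\in C=F_\emptyset$, the process stays in the union of the faces $F_I$ with $d_I<2$. Countably many of the balls $O$ cover this union. Hence $T=\infty$ a.s. \fin

\subsection{Proof of Lemma \ref{chart}}\label{constr}
Since $k_0+k_1<0$, we have $|k_0|,|k_1|\leq\kappa_n$. We distinguish three cases. In each of them the inequalities required of $\theta$ and $a$ are immediate.

\medskip
\noindent$\bullet$ \emph{The case $n\geq22$.} Here $\kappa_n=1/n-20/n^2\leq1/80$ and $d\geq40/n$. Identify $\re^2$ with $\mathbb C$ and take
\[
\theta=2-\frac d2,\quad a=\frac14,\quad\psi=\frac5nS^{1/4},\quad\gamma=\frac1\theta\exp\Big(i\theta\int_0^\phi\psi\Big),\quad\ell=(\theta-1)\frac x{r^2}.
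\]
The image cone has angle at most $10\pi/n^2$, and (a), (b) are clear. Let $M=\psi'+2\mu\psi$. By (\ref{polar}),
\[
2\LL\Psi=\theta\Psi\,r^{-2}(\theta+d-2-\theta\psi^2+iM).
\]
By homogeneity we may take $r=1$. For $v=\xi e_r+(\zeta/\psi)e_\phi$ we have $\partial_v\Psi=\theta\Psi(\xi+i\zeta)$ and
\[
(\partial_vD\Psi)e_r=(\theta-1)\partial_v\Psi,\qquad(\partial_vD\Psi)e_\phi=\theta\Psi\Big[(1-\theta\psi^2+i\psi')\frac\zeta\psi+i(\theta-1)\psi\xi\Big].
\]
It follows that
\[
\Gamma(v)=\Big(\psi^2-\frac{d^2}4\Big)\xi^2-2(M+\psi')\xi\zeta+\Big(\frac{M'}\psi+\frac{1+\psi'^2}{\psi^2}-\theta^2\Big)\zeta^2 .
\]
We have
\[
|\mu|\leq\frac n{80S},\qquad|\mu'|\leq\frac{n^2}{80S^2},\qquad\frac{|\psi'|}\psi\leq\frac n{4S},\qquad\frac{\psi''}\psi+\frac{\psi'^2}{\psi^2}\leq-\frac{n^2}{8S^2}.
\]
So the coefficient of $\zeta^2$ is at most $(-\frac18+\frac1{32}+\frac1{25})n^2/S^2\leq-n^2/(20S^2)$. The coefficient of $\xi^2$ is at most $-375/n^2$, and $|M+\psi'|\leq3/S$. Since $9<375/20$, (c) holds.

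\medskip
In the other two cases $\theta=1+a$, and $\Psi$ is built by reflection. Write $x=(p,q)$, $s=q/p$ and $s_0=\tan(\pi/2n)$. On the half chamber $0\leq s\leq s_0$ we take $\Psi=(f,\lambda g)$, where $f$ and $g$ are homogeneous of degree $\theta$. The constant $\lambda>0$ is fixed by
\begin{equation}\label{match}
f\,\partial_\phi f+\lambda^2g\,\partial_\phi g=0\quad\text{at } s=s_0 .
\end{equation}
We extend $\Psi$ so that it intertwines the reflection in the bisector with the reflection in its image. By (\ref{match}), $\gamma\perp\gamma'$ at $\pi/2n$, so $\gamma$ is $C^1$. The jump of $\gamma''$ is $-2\ps{\gamma''}{\gamma'}\gamma'/|\gamma'|^2$, computed from the left, and there
\[
\ps{\gamma''}{\gamma'}=\ps{\Delta\Psi}{\partial_\phi\Psi}=\lambda^2g\,\partial_\phi g\,\Big(\frac{\Delta g}g-\frac{\Delta f}f\Big)\qquad(r=1).
\]
For both choices below, on $p=1$ we have $f>0$, $g\geq0$, $\partial_\phi f\leq0$ and $\partial_\phi g\geq cs^a$, and $\lambda g\leq f$ at $s_0$. This gives the lower bound in (a) and the claim on the image cone. The upper bounds in (a) are read from the formulas. Property (b) reduces to
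\begin{equation}\label{jump}
\Delta g/g\geq\Delta f/f\quad\text{at } s=s_0 .
\end{equation}
The maps will not depend on $k$. By symmetry and homogeneity, it is then enough to check (c) for $p=1$ and $0<s<s_0$. We take $\ell=(a/p,\eta/p)$ for a constant $\eta$. Euler's relation for $\partial_vf$ and $\partial_vg$ gives $\Gamma=\Gamma_f+\lambda^2\Gamma_g$, where
\begin{equation}\label{Gf}
\Gamma_f(v)=\partial_vf\;\partial_v(2\LL f)+s^2(\partial_vf_q)^2+(\partial_vf_q-\eta\,\partial_vf)^2
\end{equation}
and $f_q=\partial_qf$. Finally we put $H=\lambda^2s^{2a}$.

\medskip
\noindent$\bullet$ \emph{The case $4\leq n\leq21$.} Here $\kappa_n=1/(16n)$. Take
\[
a=\tfrac14,\qquad\eta=0,\qquad f=\tfrac45p^{5/4},\qquad g=\tfrac45q^{5/4}.
\]
Then (\ref{match}) gives $H=(s/s_0)^{1/2}\leq1$, and (\ref{jump}) reads $q\leq p$. For $1\leq j<n$, let $k_j$ be the multiplicity of the mirror $\phi=j\pi/n$ and let $c_j=\cot(j\pi/n)$. As $k_{n-j}=k_j$,
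\[
\LL=\frac12\Delta+\frac{k_0}q\partial_q+\ps{\nabla\Phi}{\nabla},\qquad\Phi=\frac12\sum_{j=1}^{n-1}k_j\ln(p^2-c_j^2q^2).
\]
Put $y_j=c_j^2s^2<1$. Formula (\ref{Gf}) gives
\[
\Gamma(v)=-\sA v_1^2+2(1+H)\Phi_{pq}v_1v_2-\sE Hv_2^2/s^2,
\]
where
\begin{gather*}
\sA=\frac3{16}+\sum_jk_j\frac{3+5y_j}{2(1-y_j)^2},\qquad s\Phi_{pq}=2\sum_j\frac{k_jy_j}{(1-y_j)^2},\\
\sE=\frac18+\frac{3k_0}2-\frac{s^2}{16}+\sum_jk_jy_j\frac{5+3y_j}{2(1-y_j)^2}.
\end{gather*}
The sum $\Lambda=\sum_jy_j(1-y_j)^{-2}$ equals $\frac12pq\,\partial_p\partial_q\ln\operatorname{Im}(p+iq)^n$. Its value at $s_0$ is $\frac18n(n-2)\sin^2(\pi/n)$, and $\Lambda/s^2$ increases with $s$. Therefore
\[
\kappa_n\Lambda\leq\frac{\pi^2(n-2)}{128n^2}H^4\leq\frac{H^4}{100}.
\]
Using $3+5y\leq3(1-y)^2+11y$ and $s_0^2<0.172$, we get $|s\Phi_{pq}|\leq0.02H^4$ and
\[
\sA\geq\frac3{16}-\frac3{32}-0.055>0.038,\qquad\sE\geq\frac18-\frac3{128}-0.011-0.04>0.05 .
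\]
Thus $(1+H)^2s^2\Phi_{pq}^2\leq0.0016H\leq\sA\sE H$, which is (c).

\medskip
\noindent$\bullet$ \emph{The case $n=3$.} Here $k_0=k_1=k\in[-1/12,0)$, $w:=s^2\leq1/3$, and
\[
2\LL=\Delta+\frac{2k}q\partial_q+\frac{4k}{3p^2-q^2}(3p\,\partial_p-q\,\partial_q).
\]
Take
\[
a=\tfrac13,\qquad\eta=\tfrac18,\qquad f=\tfrac34p^{4/3}+\tfrac18p^{-2/3}q^2,\qquad g=\tfrac34q^{4/3}-\tfrac1{28}p^{-2}q^{10/3}.
\]
At $p=1$ and $s=s_0$,
\[
f=\tfrac{19}{24},\qquad\partial_\phi f=-\tfrac{13}{18}s_0,\qquad g=\tfrac{31}{42}s_0^{4/3},\qquad\partial_\phi g=\tfrac{20}{21}s_0^{1/3}.
\]
So (\ref{match}) gives $0.81<H(s_0)<0.82$ and $\lambda>1$. At the same point $\Delta g/g=82/93$ and $\Delta f/f=136/171$, so (\ref{jump}) holds. Introduce
\begin{gather*}
M(w)=\tfrac7{12}+\tfrac92k+\tfrac5{36}w+\frac{2kw}{3-w},\qquad Q=\tfrac23M+2wM',\\
y=1-\tfrac5{42}w,\qquad\tilde y=\tfrac13-\tfrac5{18}w,\qquad e_0=\tfrac5{18}+\tfrac{11}7k,\\
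Q_1=2e_0+\tfrac67w,\qquad Q_2=\tfrac29(1+6k)+\tfrac43e_0w+\tfrac57w^2 .
\end{gather*}
One finds $2\LL f=p^{-2/3}M(w)$ and $2\LL g=q^{-2/3}(\frac13+2k-e_0w-\frac3{14}w^2)$. Hence, at $p=1$,
\begin{align*}
\nabla f&=(1-\tfrac w{12},\tfrac s4),&\nabla f_q&=(-\tfrac s6,\tfrac14),&\nabla(2\LL f)&=(-Q,2sM'),\\
\nabla g&=s^{1/3}(\tfrac{sw}{14},y),&\nabla g_q&=s^{1/3}(\tfrac{5w}{21},\tfrac{\tilde y}s),&\nabla(2\LL g)&=s^{1/3}(sQ_1,-\tfrac{Q_2}w).
\end{align*}
Write $\Gamma_f=\sA_fv_1^2+\sB_fv_1v_2+\sE_fv_2^2$ and $\Gamma_g=s^{2/3}(\sA_gv_1^2+\sB_gv_1v_2+\sE_gv_2^2)$. By (\ref{Gf}),
\begin{align*}
\sA_f&=-(1-\tfrac w{12})Q+\tfrac{w^2}{36}+(\tfrac s6+\tfrac18-\tfrac w{96})^2,\\
\sB_f&=s\big[2(1-\tfrac w{12})M'-\tfrac Q4-\tfrac w{12}-\tfrac1{12}(1-\tfrac s8)\big]-\tfrac1{16}(1-\tfrac w{12})(1-\tfrac s8),\\
\sE_f&=\tfrac w2M'+\tfrac w{16}+\tfrac1{16}(1-\tfrac s8)^2,\\
\sA_g&=w^2\big[\tfrac1{14}Q_1+\tfrac{25}{441}w+(\tfrac5{21}-\tfrac s{112})^2\big],\\
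\sB_g&=s\big[yQ_1-\tfrac1{14}Q_2+\tfrac{10}{21}w\tilde y+2(\tfrac5{21}-\tfrac s{112})(\tilde y-\tfrac{sy}8)\big],\\
\sE_g&=-yQ_2/w+\tilde y^2+(\tilde y/s-y/8)^2 .
\end{align*}
The coefficients of $\Gamma$ are $\sA=\sA_f+H\sA_g$, $\sB=\sB_f+H\sB_g$ and $\sE=\sE_f+H\sE_g$. We must show that $\sA,\sE<0$ and $\sB^2\leq4\sA\sE$. Since $\Gamma$ is affine in $k$, it suffices to treat $k=-1/12$ and $k=0$. For both values, $\sE_f\leq0.11$ and $\sA_g\leq0.016$. The term of $\sB_f$ outside the bracket lies in $[-0.0625,-0.056]$. In the bracket of $\sB_g$, the last two terms have a sum in $[0,0.17]$, and $yQ_1$ is increasing in $w$ and larger than $Q_2/14$.

Let $k=-1/12$. Then $0.0685\leq M'\leq1/12$ and $5/36+0.18w\leq Q\leq0.213$. So
\[
\sA_f\leq-0.123+s/24-0.12w\leq-0.119,\qquad\sA\leq-0.1 .
\]
The bracket of $\sB_f$ lies in $[-0.04,0.06]$, so $-0.1\leq\sB_f\leq0$. Since $yQ_1\leq0.56$, we have $0\leq\sB_g\leq3s/4$. Thus
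\[
\sB^2\leq\max(0.01,\ 0.47Hw).
\]
In $\sE_g$ the terms in $1/w$ cancel. Expanding, and then using $y\tilde y\geq\frac13-\frac{20}{63}w$ and $2s\leq1+w$, we get
\begin{equation}\label{Eg}
\sE_g\leq-\frac{y\tilde y}{4s}+\frac1{64}-\frac{97}{378}-0.798w+0.163w^2\leq-\frac1{12s}-0.2-0.7w .
\end{equation}
Now $H/(12s)\geq H(s_0)/(12s_0)>0.11$, so $\sE\leq-H(0.2+0.7w)\leq-1.3Hw$. The arithmetic-geometric mean inequality and $\lambda>1$ give $H(\frac1{12s}+0.2)\geq0.21$, so also $\sE\leq-0.1$. Hence $\sB^2\leq0.4|\sE|\leq4\sA\sE$.

Let $k=0$. Then $M'=5/36$ and $Q=\frac7{18}+\frac{10}{27}w$, so $\sA_f\leq-0.33$ and $\sA\leq-0.3$. The bracket of $\sB_f$ lies in $[0,0.11]$ and $yQ_1\leq0.81$. Thus $|\sB_f|\leq0.1$, $0\leq\sB_g\leq s$ and $|\sB|\leq0.6$. Compared with $k=-1/12$, the function $Q_2$ has increased by at least $1/9$. So the bound (\ref{Eg}) improves by $1/(10w)$. As $H/w\geq2.4$, we get $\sE\leq-0.34$. Hence $\sB^2\leq0.36\leq4\sA\sE$. \fin

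\section{Constant multiplicities and $\beta$-processes}
\subsection{Constant multiplicities}
\begin{cor}
Let $R$ be irreducible with Coxeter number $h$, and let $k$ be constant. Equation (\ref{DE}) has a solution if and only if $k>-1/h$, and this solution is unique in law. For $X_0\in C$, it is strong and pathwise unique when
\[
k\geq-\max\Big(\frac1{16h},\ \frac1h-\frac{20}{h^2}\Big).
\]
\end{cor}
{\it Proof}: A connected $I$ with $l$ elements and Coxeter number $h_I\leq h$ has $lh_I/2$ positive roots. So $d_I=l(1+kh_I)$, and the first claim follows from Theorem \ref{weak}.

The second claim is immediate from Theorem \ref{strong} in ranks one and two. In higher rank, a connected $I$ with $l=2$ has $h_I=n_I\leq5$. It satisfies (ii), because $1/h-20/h^2\leq1/80$. For $l\geq3$, condition (i) reads $-k\leq(l-2)/(lh_I)$. The right side is at least $1/(3h)$. By the classification, it is at least $1/80$ if $h_I\leq40$. If $h_I>40$, then $R_I$ is classical and $h_I\leq2l$, so it is at least $1/h_I-4/h_I^2\geq1/h-4/h^2$. \fin

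\subsection{The $A_{m-1}$-type: $\beta$-Dyson processes}
A connected set of $j-1$ simple roots describes the collision of $j$ neighbouring particles, and for it $d_I=(j-1)(1+j\beta/2)$.

\begin{cor}
Let $m\geq3$. From any ordered initial configuration, (\ref{Dys}) has a solution if and only if $\beta>-2/m$, and this solution is unique in law. Triple collisions occur a.s. when $\beta<0$. From distinct initial positions, the solution is strong and pathwise unique if $m=3$ and $\beta\geq-1/6$, or if $m\geq4$ and
\begin{equation}\label{four}
\beta\geq-\min\Big(\frac16,\ \frac{2(m-3)}{m(m-1)}\Big).
\end{equation}
For $m\geq4$, condition (\ref{four}) holds exactly when no four particles ever meet at a positive time.
\end{cor}
{\it Proof}: For $j=3$ we have $d_I=2+3\beta$, and (ii) reads $\beta\geq-1/6$. For $\beta\geq0$ and $j\geq4$ we have $d_I\geq3$. For $\beta<0$, $d_I$ is concave in $j$. So $d_I\geq2$ for all $4\leq j\leq m$ if and only if this holds for $j=4$ and $j=m$, which is (\ref{four}). Apply Theorems \ref{weak} and \ref{strong} and Proposition \ref{hit}. \fin

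\begin{nota}
For $m\geq9$, the values of $\beta$ for which we obtain only uniqueness in law form an interval of length $4/(m(m-1))$. If $m\geq12$ and $\beta>-2/m$, then $\beta>-1/6$, and $d_I\geq2$ for $4\leq j\leq m-3$. The proof of Theorem \ref{strong} therefore shows that two solutions with the same starting point in $C$ and the same noise agree at least until $m-2$ particles meet. We leave open whether they can separate at that time. We also leave open pathwise uniqueness, for $\beta<0$, from a configuration in which four particles coincide.
\end{nota}

\subsection{The $B_m$-type: $\beta$-Laguerre processes}
Let $m\geq2$. Let $k_0$ be the multiplicity of the walls $x_i=0$ and $k_1=\beta/2$ that of the others. The squared coordinates of $X$ form the $\beta$-Laguerre process \cite{Dem}. The connected sets are of type $A_{j-1}$, with $d_I$ as above, or of type $B_j$, with $d_I=j(1+2k_0+(j-1)\beta)$. By Theorem \ref{weak}, the process exists if and only if
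\[
\beta>-\frac2m,\qquad 1+2k_0>0,\qquad 1+2k_0+(m-1)\beta>0,
\]
and it is then unique in law. For $\beta>0$ this is the range obtained in \cite{Mal}.

\begin{thebibliography}{99}
\bibitem{CL} E. C\'epa, D. L\'epingle. Diffusing particles with electrostatic repulsion. \emph{Probab. Theory Related Fields} 107 (1997).
\bibitem{CL2} E. C\'epa, D. L\'epingle. No multiple collisions for mutually repelling Brownian particles. arXiv:math/0511445.
\bibitem{Chy} O. Chybiryakov. \emph{Processus de Dunkl et relation de Lamperti}. Ph.D. thesis, Universit\'e Paris VI.
\bibitem{CLS} C. Cuchiero, M. Larsson, S. Svaluto-Ferro. Polynomial jump-diffusions on the unit simplex. arXiv:1612.04266.
\bibitem{Dem} N. Demni. Radial Dunkl processes: existence and uniqueness, hitting time, beta processes and random matrices. arXiv:0707.0367.
\bibitem{EK} S. N. Ethier, T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
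\bibitem{FL} D. Filipovi\'c, M. Larsson. Polynomial diffusions and applications in finance. arXiv:1404.0989.
\bibitem{FT} N. Fournier, Y. Tardy. Collisions of the supercritical Keller--Segel particle system. \emph{J. Eur. Math. Soc.}
\bibitem{GM} P. Graczyk, J. Ma{\l}ecki. Strong solutions of non-colliding particle systems. arXiv:1407.1329.
\bibitem{Hum} J. E. Humphreys. \emph{Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.
\bibitem{JK} B. Jourdain, E. Kahn. Strong solutions to a beta-Wishart particle system. arXiv:2003.08699.
\bibitem{Kur} T. G. Kurtz. Weak and strong solutions of general stochastic models. \emph{Electron. Commun. Probab.} 19 (2014).
\bibitem{LMS} J. Lenczewska, J. Ma{\l}ecki, S. So{\l}tysiak. Squared Bessel particle systems with weak repulsion. arXiv:2611.18356.
\bibitem{Lep} D. L\'epingle. Boundary behavior of a constrained Brownian motion between reflecting-repellent walls. arXiv:0910.1820.
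\bibitem{Lup} T. Lupu. Isomorphisms of $\beta$-Dyson's Brownian motion with Brownian local time. arXiv:2009.03026.
\bibitem{Mal} J. Ma{\l}ecki. Generalized Bessel-Dunkl diffusions. arXiv:2605.23529.
\bibitem{RY} D. Revuz, M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{Sch} B. Schapira. The Heckman--Opdam Markov processes. \emph{Probab. Theory Related Fields} 138 (2007).
\bibitem{Tar} Y. Tardy. Existence, uniqueness, Feller property and Dirichlet form of the Keller--Segel particle system up to blow up. arXiv:2611.08207.
\bibitem{YW} T. Yamada, S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971).
\bibitem{Zvo} A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR-Sb.} 22 (1974).
\end{thebibliography}
\end{document}
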